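# Oldforms and K-types of arbitrary level for p-adic GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeder and Humphries determined the oldforms, and the multiplicities of the spherical-harmonic $K$-types, in a generic representation of $\mathrm{GL}_n(F)$. Their levels are integers. We treat levels given by arbitrary partitions. For every irreducible representation we express the generating series of all oldform dimensions through explicit matrices and finitely many constants. For generic representations we prove that a level occurs if and only if it satisfies a Mazur-type inequality. For Speh representations in characteristic zero we find the exact analogue of the binomial formulas of Reeder and Humphries.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$, valuation $v$ and residue field $\mathbb F_q$. Put $t=q^{-1}$, $G=\mathrm{GL}_n(F)$ and $K=\mathrm{GL}_n(\mathcal O)$. Fix an additive character $\psi$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. Write $c(\pi)$ for the conductor exponent and $\times$ for normalised parabolic induction.

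For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ with $\ell(\mu)\le n$ parts, put
$$K_\mu=\{g\in K:\ g_{ij}\equiv\delta_{ij}\bmod \mathfrak p^{\mu_i}\text{ for all }i,j\}.$$
Thus $K_{(m)}$ is conjugate to the usual group $K_1(\mathfrak p^m)$, and $K_{(m^n)}$ is a principal congruence subgroup. We set $\pi^{K_\mu}=0$ if $\ell(\mu)>n$.

Call $\pi$ *standard* if $\pi=\delta_1\times\dots\times\delta_r$ with each $\delta_i$ essentially square-integrable. Generic irreducible representations and induced representations of Langlands type are standard.

### Previous results

* Jacquet, Piatetski-Shapiro and Shalika [JPSS] proved that $\dim\pi^{K_{(c(\pi))}}=1$ for generic irreducible $\pi$. Reeder [Re] proved
$$\sum_{m\ge0}\dim\pi^{K_{(m)}}\,x^m=\frac{x^{c(\pi)}}{(1-x)^n}.\tag{1}$$
* Humphries [Hu] decomposed the functions on the unit sphere of $F^n$ into irreducible $K$-modules $\tau_{\chi,m}$. He showed that, for $\pi$ of Langlands type and $m\ge c(\pi)$, the module $\tau_{\chi_\pi,m}$ occurs in $\pi$ with multiplicity $\binom{m-c(\pi)+n-2}{n-2}$, and that no other $\tau_{\chi,m}$ occurs. Here $\chi_\pi$ is the central character restricted to $\mathcal O^\times$.
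* Atobe, Kondo and Yasuda [AKY] introduced the groups $K_\mu$ into newform theory. In characteristic zero they attach to every irreducible $\pi$ a partition $\lambda_\pi$ of $c(\pi)$ with $\dim \pi^{K_{\lambda_\pi}}=1$. They prove $\pi^{K_\mu}=0$ if $|\mu|<c(\pi)$ or $\mu\prec\lambda_\pi$. Here $\mu\prec\lambda$ means that $\mu_i<\lambda_i$ at the last index where the two differ.
* For $\mu=(m^n)$, the existence of fixed vectors is governed by the depth [MY]. Their dimension is known for $n=2$ [MY], and for large $m$ it is given by the local character expansion [Su].

For a cuspidal representation and a general $\mu$ with $|\mu|\ge c(\pi)$, these results do not give $\dim\pi^{K_\mu}$, or even decide whether it is zero.

### New results

Fix $k\ge1$. Let $P_\mu$ be the Hall–Littlewood polynomial, let $\mathbf n(\mu)=\sum(i-1)\mu_i$, and put
$$u_\mu=t^{\mathbf n(\mu)}P_\mu(x_1,\dots,x_k;t),\qquad \operatorname{ch}\pi=\sum_\mu\dim\pi^{K_\mu}\,u_\mu\in\mathbb C[[x_1,\dots,x_k]].$$
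The $u_\mu$ with $\ell(\mu)\le k$ are linearly independent, and the others vanish. For $k=1$ the series $\operatorname{ch}\pi$ is the left side of (1). For $k\geq n$ it records every $\dim\pi^{K_\mu}$.

The *slope* of a cuspidal representation $\rho$ of $\mathrm{GL}_m(F)$ is $c(\rho)/m$. It is $0$ for unramified characters and at least $1$ otherwise. An irreducible representation is *pure of slope* $s\ge1$ if every member of its cuspidal support has slope $s$. Section 2 reduces the computation of $\operatorname{ch}\pi$, for all irreducible $\pi$, to the pure case.

Let $e_i$ be the elementary symmetric polynomials. Let $C$ be the $k\times k$ companion matrix with first column $(e_1(x),-e_2(x),\dots,(-1)^{k-1}e_k(x))^{\mathsf T}$, ones on the superdiagonal, and zeros elsewhere. Let $\Lambda=\operatorname{diag}(1,t,\dots,t^{k-1})$. For $s=a/b\ge1$ in lowest terms, put
$$\epsilon_j=\lceil js\rceil-\lceil (j-1)s\rceil,\qquad W_\epsilon=C^\epsilon(1-C)^{-1}\Lambda,\qquad Y_s=W_{\epsilon_b}\cdots W_{\epsilon_1}.$$
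For a symmetric function $f$, let $f(Y_s)$ be its value on the eigenvalues of $Y_s$. We write $m_\alpha$ for the monomial symmetric functions.

Suppose $\pi$ is pure of slope $a/b$. Then $n=bd$ and $c:=c(\pi)=ad$, where $d=\gcd(c,n)$. Let $\mathfrak I$ be the order of integral matrices that are upper triangular modulo $\mathfrak p$, and put
$$\Pi=\begin{pmatrix}0&1_{n-1}\\ \varpi&0\end{pmatrix},\qquad \mathfrak P=\Pi\mathfrak I,\qquad U=1+\mathfrak P^{c-n+1}.$$
For a partition $\alpha\vdash d$, let $R_\alpha=\{1,\dots,d-1\}\setminus\{\alpha_1,\alpha_1+\alpha_2,\dots\}$ and $E_\alpha=\sum_{j\in R_\alpha}E_{j+1,j}$, a sum of matrix units. Let $\pi^{U,\alpha}$ be the eigenspace in $\pi$ of the character $1+y\mapsto\psi(\operatorname{tr}\Pi^{-c}E_\alpha y)$ of $U$.

**Theorem A (all oldforms).** *If $\pi$ is pure of slope $s$, then for every $k$*
$$\operatorname{ch}\pi=\sum_{\alpha\vdash d}A_\alpha(\pi)\,m_\alpha(Y_s),\qquad A_\alpha(\pi)=\frac{t^{((n-1)(c-n)+n-d)/2}}{(1-t)^{n-d}}\,\dim\pi^{U,\alpha}.$$
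*If $\pi$ is generic, then $A_{(d)}(\pi)=1$. In particular, if $\gcd(c,n)=1$, then*
$$\operatorname{ch}\pi=\operatorname{tr}Y_{c/n}.$$

There is no tameness hypothesis. For $k=1$ we have $Y_s=x^a/(1-x)^b$, and the theorem becomes (1). For a cuspidal representation of $\mathrm{GL}_2(F)$ of conductor $3$, it gives
$$\operatorname{ch}\pi=u_{(3)}+(q-1)u_{(2,1)}+2u_{(4)}+2(q-1)u_{(3,1)}+(q^2-1)u_{(2,2)}+\cdots .$$
When $d>1$ we do not evaluate all the constants $A_\alpha(\pi)$ in general. They carry exactly the same information as the full family of dimensions $\dim \pi^{K_\mu}$, by Lemma 7.1.

For a standard representation $\pi=\delta_1\times\dots\times\delta_r$, with $\delta_i$ a representation of $\mathrm{GL}_{n_i}(F)$, let $s_1\ge\dots\ge s_n$ be the numbers $c(\delta_i)/n_i$, each repeated $n_i$ times.

**Theorem B (which levels occur).** *Let $\pi$ be standard and $\ell(\mu)\le n$. Then $\pi^{K_\mu}\neq0$ if and only if*
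$$\mu_1+\dots+\mu_j\ \ge\ s_1+\dots+s_j\qquad(1\le j\le n).\tag{2}$$

This has the form of Mazur's inequality between Hodge and Newton polygons, together with its converse. The case $\mu=(m)$ is the conductor criterion, and the case $\mu=(m^n)$ is the depth criterion.

Put $M_\mu=\bigoplus_i\mathcal O/\mathfrak p^{\mu_i}$. Let $\mathrm{Fl}_j(\mu)$ be the number of chains of submodules $0=M_0\subseteq M_1\subseteq\dots\subseteq M_j=M_\mu$. For an irreducible tempered representation $\sigma$ of $\mathrm{GL}_m(F)$, the Speh representation $\mathrm{Sp}(\sigma,k)$ is the unique irreducible subrepresentation of $\sigma|\cdot|^{-(k-1)/2}\times\dots\times\sigma|\cdot|^{(k-1)/2}$.

**Theorem C (Speh representations).** *Assume $\operatorname{char}F=0$. Let $\pi=\mathrm{Sp}(\sigma,k)$ and $c_0=c(\sigma)$. Then, in $k$ variables,*
$$\operatorname{ch}\pi=u_{(c_0^k)}\prod_{i=1}^k(1-x_i)^{-m}.$$
*Equivalently, for $\ell(\mu)\le k$, the dimension of $\pi^{K_\mu}$ is $\mathrm{Fl}_m(\mu-(c_0^k))$ if $\mu_k\ge c_0$, and is $0$ otherwise.*

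Finally we pass to $K$-types. Every irreducible smooth representation $\tau$ of $K$ has a unique smallest partition $\mu$, under inclusion, with $\tau^{K_\mu}\ne0$ (Section 8). Call it $\deg\tau$, and put
$$N_\mu(\pi)=\sum_{\deg\tau=\mu}\dim\operatorname{Hom}_K(\tau,\pi)\,\dim\tau^{K_\mu}.$$
For $n\geq 2$, the representations of degree $(m)$ are the $\tau_{\chi,m}$, and $N_{(m)}(\pi)$ is the multiplicity computed by Humphries.

**Theorem D ($K$-types).**

1. *If $2k\le n$, then $\sum_\mu N_\mu(\pi)u_\mu=\prod_{i=1}^k(1-x_i)\cdot\operatorname{ch}\pi$ for every admissible $\pi$.*
2. *If $\pi$ is standard, the minimal degrees of its $K$-types are exactly the partitions of $c(\pi)$ that satisfy (2).*
3. *In the setting of Theorem C, let $m\ge2$ and $\ell(\mu)\le k$. Then $N_\mu(\pi)=\mathrm{Fl}_{m-1}(\mu-(c_0^k))$ if $\mu_k\ge c_0$, and $N_\mu(\pi)=0$ otherwise.*

For $k=1$, part 1 and (1) give Humphries's multiplicity formula.

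### Method and credit

The Godement–Jacquet functional equation turns each $\dim\pi^{K_\mu}$ into a value of one invariant distribution on a spherical function. In [AKY] this functional equation is used to prove vanishing. We show that, on the Iwahori–Hecke algebra, the distribution is a combination of truncated characters. This step uses the work of He and Nie [HN]. We then sum the resulting series with a transfer matrix.

Truncated characters go back to Clozel [Cl] and Waldspurger. Their lattice-path combinatorics appears in [Kr] and [KT].

## 2. Preliminaries

We use the following facts from [Mac, Chapter III]. The coefficient of $u_\mu$ in $u_\lambda u_\nu$ is the number of submodules $M'\subseteq M_\mu$ with $M'\cong M_\lambda$ and $M_\mu/M'\cong M_\nu$. In $k$ variables,
$$\zeta:=\sum_\mu u_\mu=\prod_{i=1}^k(1-x_i)^{-1},\qquad u_{(j^k)}=t^{j\binom k2}(x_1\cdots x_k)^j,\qquad u_{(j^k)}u_\mu=u_{\mu+(j^k)}.\tag{3}$$
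In particular $\zeta^j=\sum_\mu \mathrm{Fl}_j(\mu)u_\mu$.

For a finite $\mathcal O$-module $M$, let $\Sigma^n_M$ be the set of surjections $\mathcal O^n\to M$. If $\ell(\mu)\le n$, then $K$ is transitive on $\Sigma^n_{M_\mu}$ with stabiliser $K_\mu$. Otherwise the set is empty.

The next lemma is the Mackey formula of [AKY].

**Lemma 2.1.** $\operatorname{ch}(\pi_1\times\pi_2)=\operatorname{ch}\pi_1\cdot\operatorname{ch}\pi_2$.

*Proof.* Let $\mathbf P=\mathbf L\mathbf N$ be the inducing parabolic and put $M=M_\mu$. By the Iwasawa decomposition and Frobenius reciprocity, $(\pi_1\times\pi_2)^{K_\mu}$ is the space of $\mathbf P(\mathcal O)$-equivariant maps $\Sigma^n_M\to\pi_1\otimes\pi_2$. The set of $\mathbf N(\mathcal O)$-orbits on $\Sigma_M^n$ is $\bigsqcup_{M'\subseteq M}\Sigma^{n_1}_{M'}\times\Sigma^{n_2}_{M/M'}$. Taking $\mathbf L(\mathcal O)$-equivariant maps gives the claim. ∎

By [Ze], every irreducible representation is a product of pure representations and a representation $\pi_0$ whose cuspidal support consists of unramified characters. In the Grothendieck group, $\pi_0$ is an integral combination of products of unramified characters of groups $\mathrm{GL}_m(F)$. Such a character has series
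$$\zeta_m=\sum_{\ell(\mu)\le m}u_\mu .$$
So $\operatorname{ch}\pi_0$ is the corresponding polynomial in the $\zeta_m$, and only the pure case remains.

In Sections 3–5, $\pi$ is pure of slope $s=a/b$, with $n=bd$ and $c=ad$. We use two standard facts.

* **(P1)** $L(\cdot,\pi)=L(\cdot,\tilde\pi)=1$ [GJ].
* **(P2)** Every unrefined minimal $K$-type in $\pi$ has depth $s-1$. Indeed, a cuspidal representation of slope $s\ge1$ has depth $s-1$ [ABPS, §2]. Depth is preserved on passing to subquotients of parabolic inductions, and every unrefined minimal $K$-type in an irreducible representation has the depth of that representation [MP].

Haar measures on $G$, and on standard Levi subgroups and unipotent radicals, give the integral points volume $1$. Put $(t)_m=\prod_{i=1}^m(1-t^i)$.

## 3. The Godement–Jacquet distribution

For $\Phi\in C_c^\infty(\mathrm{Mat}_n(F))$, let $\mathcal F\Phi(X)=\int\Phi(y)\psi(\operatorname{tr}Xy)\,dy$. For a matrix coefficient $\varphi$ of $\pi$, put
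$$Z(\Phi,\mathbf s,\varphi)=\int_G\Phi(g)\varphi(g)|\det g|^{\mathbf s+(n-1)/2}dg,\qquad \check\varphi(g)=\varphi(g^{-1}).$$
By [GJ, Theorem 3.3] and (P1), there is an identity of Laurent polynomials in $q^{-\mathbf s}$:
$$Z(\mathcal F\Phi,1-\mathbf s,\check\varphi)=\varepsilon(0,\pi,\psi)\,q^{-c\mathbf s}\,Z(\Phi,\mathbf s,\varphi).$$
Compare the coefficients of $q^{-c\mathbf s}$. Additive and multiplicative Haar measure are proportional on $\{|\det|=1\}$. So there is a constant $\kappa\neq0$, independent of $\Phi$, with
$$\int_{|\det y|=1}\Phi(y)\pi(y)\,dy=\kappa\int_{v(\det X)=-c}\mathcal F\Phi(X)\,\pi(X^{-1})\,dX.\tag{4}$$

Define
$$D_\pi(f)=\kappa\operatorname{tr}\int_{v(\det X)=-c}f(X)\,\psi(\operatorname{tr}X)\,\pi(X^{-1})\,dX .$$
This is a conjugation-invariant distribution on $G$. It also makes sense for $f\in C_c^\infty(\mathrm{Mat}_n(F))$, since a compact set of matrices meets $\{v(\det X)=-c\}$ in a compact subset of $G$.

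For a lattice $\mathfrak b\subset\mathrm{Mat}_n(F)$, let $\mathfrak b^\perp=\{X:\operatorname{tr}X\mathfrak b\subseteq\mathcal O\}$. Apply (4) to $\Phi(1+y)=1_{\mathfrak b}(y)\psi(-\operatorname{tr}X_0y)$. This gives
$$D_\pi(1_{X_0+\mathfrak b^\perp})=\frac1{\operatorname{vol}\mathfrak b}\operatorname{tr}\int_{y\in\mathfrak b,\ |\det(1+y)|=1}\psi(-\operatorname{tr}X_0y)\,\pi(1+y)\,dy .$$
We need two cases.

First take $\mathfrak b=\varpi^\mu\mathrm{Mat}_n(\mathcal O)$, where $\varpi^\mu=\operatorname{diag}(\varpi^{\mu_i})$. The elements of $1+\mathfrak b$ with unit determinant form $K_\mu$. Reduction modulo $\mathfrak p$ shows that they make up the proportion $(t)_{n-\ell(\mu)}$ of $1+\mathfrak b$. Let $f_\mu$ be the average, under conjugation by $K$, of the characteristic function of
$$\{X\in\mathrm{Mat}_n(\mathcal O)\varpi^{-\mu}:\ v(\det X)=-c\}.$$
Then $f_\mu$ is bi-$K$-invariant, and
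$$D_\pi(f_\mu)=(t)_{n-\ell(\mu)}\dim\pi^{K_\mu}.\tag{5}$$

Second, take $\mathfrak b=\mathfrak P^{c-n+1}$, so that $\mathfrak b^\perp=\mathfrak P^{-c}$. Then
$$D_\pi\big(1_{\Pi^{-c}E_\alpha+\mathfrak P^{-c}}\big)=\dim\pi^{U,\alpha}.\tag{6}$$

## 4. The distribution on the Iwahori–Hecke algebra

Let $I=\mathfrak I^\times$. Let $\widetilde W$ be the extended affine Weyl group, realised as the monomial matrices whose nonzero entries are powers of $\varpi$. Put $T_w=1_{IwI}$. An invariant distribution restricts to a trace on the Iwahori–Hecke algebra $\bigoplus_w\mathbb C T_w$.

We use the following results of He and Nie [HN, §2], valid for each conjugacy class $\mathcal C$ of $\widetilde W$.

* **(HN1)** Any element of $\mathcal C$ can be carried to an element of minimal length in $\mathcal C$ by conjugations by simple reflections that never increase the length. Any two elements $w,w'$ of minimal length in $\mathcal C$ are strongly conjugate, up to conjugation by an element of length zero. In particular $T_w$ and $T_{w'}$ are conjugate in the Hecke algebra.
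* **(HN2)** There is $w\in\mathcal C$ of minimal length such that the closed base alcove contains a regular point of $V_w=\{p:wp=p+\nu_w\}$, where $\nu_w$ is the Newton point. "Regular" means that every affine root hyperplane through the point contains $V_w$.

For a trace $D$, let $D(\mathcal C)$ be the common value of $D(T_w)$ on the elements of minimal length in $\mathcal C$. If $r$ is a simple reflection, the Hecke relations give
$$D(T_w)=\begin{cases}D(T_{rwr})&\text{if }\ell(rwr)=\ell(w),\\ qD(T_{rwr})+(q-1)D(T_{rw})&\text{if }\ell(rwr)=\ell(w)-2.\end{cases}$$
By (HN1) and induction on length, there are finite expansions, independent of $D$,
$$D(T_w)=\sum_{\mathcal C}c_{w,\mathcal C}\,D(\mathcal C),\qquad c_{w,\mathcal C}\ge0,\qquad c_{w,\mathcal C}>0\ \text{ if }w\in\mathcal C.\tag{7}$$

Let $G^s$ be the open and closed set of elements of $G$ all of whose eigenvalues have absolute value $q^s$.

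A class in $\widetilde W$ is determined by its cycle lengths and the valuation of the product of the entries along each cycle. It lies in $G^s$ exactly when each cycle of length $l$ has valuation $-ls$, which forces $b\mid l$. So the classes in $G^s$ are the classes $\mathcal C_\alpha$, for $\alpha\vdash d$, with cycle lengths $b\alpha_i$.

Let $\gamma_\alpha$ be the product, in increasing order, of the transpositions $r_j=(j,j+1)$ for $j\in R_\alpha$. Put $w_\alpha=\Pi^{-c}\gamma_\alpha$.

**Lemma 4.1.** *The element $w_\alpha$ has minimal length in $\mathcal C_\alpha$, and $Iw_\alpha I\subset G^s$. Moreover*
$$D_\pi(\mathcal C_\alpha)=(q-1)^{d-\ell(\alpha)}\dim\pi^{U,\alpha}.$$

*Proof.* The element $\Pi^{-c}$ normalises the standard parahoric subgroup $\mathcal K$ with $b$ blocks of size $d$. Since $Iw_\alpha I\subset\Pi^{-c}\mathcal K$, the $b$-th power of any element of $Iw_\alpha I$ lies in $\varpi^{-a}\mathcal K$. Hence $Iw_\alpha I\subset G^s$.

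The cycles of $\Pi^{-c}$ are the $d$ residue classes modulo $d$, and each factor of $\gamma_\alpha$ merges two cycles. So $w_\alpha\in\mathcal C_\alpha$. Multiplication by a simple reflection changes the number of cycles by one, and $\Pi$ has length zero. Therefore every element of $\mathcal C_\alpha$ has length at least $d-\ell(\alpha)=\ell(w_\alpha)$.

By Gaussian elimination, $I\gamma_\alpha I$ consists of the elements of $K$ whose entries below the diagonal are nonzero modulo $\mathfrak p$ exactly in the positions $(j+1,j)$ with $j\in R_\alpha$. Thus $Iw_\alpha I$ is the part with $v(\det X)=-c$ of the disjoint union of the cosets
$$\Pi^{-c}\sum_{j\in R_\alpha}\xi_jE_{j+1,j}+\mathfrak P^{-c},\qquad \xi_j\in\mathbb F_q^\times .$$
These cosets are conjugate under diagonal matrices whose entries are units and are periodic modulo $d$. Now apply (6). ∎

**Lemma 4.2.** *Every class $\mathcal C\not\subset G^s$ has an element $w$ of minimal length with $IwI\cap G^s=\emptyset$ and $D_\pi(T_w)=0$.*

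*Proof.* This is clear unless $v(\det)=-c$ on $\mathcal C$, so assume that. Choose $w$ and $p$ as in (HN2). The point $p$ defines an $I$-invariant norm on $F^n$ of the form
$$\Big\|\sum a_i\mathbf e_i\Big\|=\max_i|a_i|q^{p_i}.$$
The condition $p\in V_w$ says that $\|w\mathbf e_i\|=q^{\sigma_i}\|\mathbf e_i\|$, where $q^{\sigma_i}$ is the absolute value of the eigenvalues of $w$ on the cycle containing $i$. The space $V_w$ is stable under adding a constant to the coordinates in one cycle. Hence regularity gives $p_i-p_j\notin\mathbb Z$ when $i$ and $j$ lie in different cycles.

The $\sigma_i$ have mean $s$ and are not all equal, so $s':=\max\sigma_i>s$. Let
$$\Gamma=\{q^{p_i+m}:\ \sigma_i=s',\ m\in\mathbb Z\}.$$
For every $x\in F^n$ we have $\|wx\|\le q^{s'}\|x\|$. If $\|x\|\in\Gamma$, the norm of $x$ is attained at a coordinate with $\sigma_i=s'$, and so $\|wx\|=q^{s'}\|x\|\in\Gamma$. Since $I$ acts by isometries, every $X\in IwI$ satisfies
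$$\|X^m\|=q^{ms'}\qquad(m\ge1)$$
in operator norm. In particular $X\notin G^s$.

Put $h=s'-1>s-1\ge0$. The Moy–Prasad group $G_{p,h}=\{1+y:\|y\|\le q^{-h}\}$ is contained in $I$, because $p$ lies in the closed base alcove. For $X\in IwI$, the formula $\psi_X(1+y)=\psi(\operatorname{tr}Xy)$ defines a character of $G_{p,h}/G_{p,h+}$.

This character is nondegenerate. Indeed, if $\|X'-X\|<q^{s'}$, then $\|X'^n\|=q^{ns'}$, so $X'$ is not nilpotent. It is therefore an unrefined minimal $K$-type of depth $h$, and by (P2) it does not occur in $\pi$.

The integral of $\psi(\operatorname{tr}X')\pi(X'^{-1})$ over $X'\in G_{p,h}X$ is a multiple of $\pi(X^{-1})$ composed with the projection onto the $\psi_X$-eigenspace. So it vanishes. Summing over the cosets in $IwI$ gives $D_\pi(T_w)=0$. ∎

For $\beta\vdash d$, let $\mathbf P_\beta$ be the standard parabolic with block sizes $b\beta_i$. Define the invariant distribution
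$$J_\beta(f)=\operatorname{tr}\big(f\,1_{G^s}\ \big|\ C^\infty(G/\mathbf P_\beta)\big).$$
Define symmetric functions $\mathsf q_m$ by
$$\sum_{m\ge0}\mathsf q_m(y)Z^m=\prod_i\frac{1-tZy_i}{1-Zy_i},$$
and put $\mathsf q_\beta=\prod_i\mathsf q_{\beta_i}$. As $0<t<1$, the $\mathsf q_\beta$ with $\beta\vdash d$ form a basis of the symmetric functions of degree $d$ [Mac, III.2]. Square brackets denote extraction of a coefficient.

**Lemma 4.3.** $J_\beta(\mathcal C_\alpha)=\operatorname{vol}(I)\,q^d(q-1)^{-\ell(\alpha)}\,[y^\alpha]\mathsf q_\beta$.

*Proof.* For $b=1$ this is a calculation of Ram [Ra], and we follow the same method. By Lemma 4.1, $J_\beta(\mathcal C_\alpha)/\operatorname{vol}(I)$ is the trace of the normalised Hecke operator of $w_\alpha$ on $C^\infty(G/\mathbf P_\beta)^I$.

The characteristic functions of the $I$-orbits form a basis of this space. They are indexed by the words $\mathbf i=(i_1,\dots,i_n)$ in which the letter $l$ occurs $b\beta_l$ times. The element $\Pi$ acts by a cyclic shift, and the operator of $r_j$ acts by
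$$\mathbf i\longmapsto\begin{cases}r_j\mathbf i&\text{if }i_j<i_{j+1},\\ q\,\mathbf i&\text{if }i_j=i_{j+1},\\ (q-1)\mathbf i+q\,r_j\mathbf i&\text{if }i_j>i_{j+1}.\end{cases}$$

Cut each word into $b$ blocks of length $d$. The operator of $\gamma_\alpha$ changes only the first block. Since $\gcd(a,b)=1$, the element $\Pi^{-c}$ permutes the blocks in a single cycle. So only words with $b$ identical blocks contribute to the trace. The trace therefore equals that of the operator of $\gamma_\alpha$ on words of length $d$ and content $\beta$.

Each $r_j$ occurs at most once in $\gamma_\alpha$. A nontrivial swap at $j$ changes the content of the first $j$ letters, and no other factor can undo this. Hence the words that contribute are those weakly decreasing on each of the successive intervals of lengths $\alpha_1,\alpha_2,\dots$. An interval of length $\alpha_i$ with $l$ distinct letters contributes
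$$q^{\alpha_i-l}(q-1)^{l-1}=q^{\alpha_i}(q-1)^{-1}(1-t)^l .$$
These words correspond to the nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$. The sum of $(1-t)^{\#\text{nonzero entries}}$ over such matrices is $[y^\alpha]\mathsf q_\beta$. ∎

**Proposition 4.4.** *On the Iwahori–Hecke algebra, $D_\pi$ is a linear combination of the $J_\beta$ with $\beta\vdash d$. Also $D_\pi(T_w)\ge0$ for all $w$, with strict inequality if $w\in\mathcal C_\alpha$ and $\pi^{U,\alpha}\neq0$.*

*Proof.* Consider the space of traces $D$ with $D(\mathcal C)=0$ for all $\mathcal C\not\subset G^s$. By (7), its dimension is at most the number of partitions of $d$. It contains $D_\pi$ and all the $J_\beta$, by Lemma 4.2. The $J_\beta$ are linearly independent by Lemma 4.3, so they form a basis. The last assertion follows from (7) and Lemmas 4.1 and 4.2. ∎

## 5. Proof of Theorem A

Let $f\in C_c^\infty(G)$ be bi-$K$-invariant. For a standard parabolic $\mathbf P=\mathbf L\mathbf N$, its constant term is $f^{\mathbf P}(l)=\delta_{\mathbf P}(l)^{1/2}\int_{\mathbf N}f(lu)\,du$. With $\mathbf B$ the upper Borel subgroup, normalise the Satake transform by
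$$\hat f(z)=\sum_{\eta\in\mathbb Z^n}\hat f_\eta z^\eta,\qquad \hat f_\eta=f^{\mathbf B}(\varpi^{-\eta}).$$
Let $\mathcal D_s(n)$ be the set of $\eta\in\mathbb Z^n$ with $\eta_1+\dots+\eta_j\ge js$ for all $j$, and with equality for $j=n$. For such $\eta$ put
$$\operatorname{area}(\eta)=\sum_{j=1}^n(\eta_1+\dots+\eta_j-js).$$

The next formula is of the kind found in [Cl] and [Kr]. We include a proof that works in every characteristic.

**Lemma 5.1.** *For every $n$ and every $s\in\frac1n\mathbb Z$,*
$$\int_{G^s}f=\sum_{\eta\in\mathcal D_s(n)}t^{\operatorname{area}(\eta)}\hat f_\eta .$$

*Proof.* Put $\varrho(\eta)=\frac12\sum_{i<j}(\eta_j-\eta_i)$. Summation by parts gives $\varrho=-\operatorname{area}$ on $\mathcal D_s(n)$. The Iwasawa decomposition gives
$$\int_Gf=\sum_\eta q^{\varrho(\eta)}\hat f_\eta.\tag{8}$$

We argue by induction on $n$. Let $\nu=((n_1,\sigma_1),\dots,(n_r,\sigma_r))$, with $\sum n_i=n$, $n_i\sigma_i\in\mathbb Z$ and $\sigma_1<\dots<\sigma_r$. Let $G^\nu$ be the set of elements with $n_i$ eigenvalues of absolute value $q^{\sigma_i}$ for each $i$. These sets partition $G$. Likewise the sets $\mathcal D_\nu=\prod_i\mathcal D_{\sigma_i}(n_i)$ partition $\mathbb Z^n$, as one sees by taking the greatest convex minorant of the path of partial sums.

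Let $\mathbf P=\mathbf L\mathbf N$ have block sizes $n_i$, and put $\mathbf L^\nu=\prod_i\mathrm{GL}_{n_i}(F)^{\sigma_i}$. The slope decomposition of $F^n$ shows that conjugation is a bijection $G\times^{\mathbf L}\mathbf L^\nu\to G^\nu$. Its Jacobian is
$$j_\nu=|\det(1-\operatorname{Ad}l\mid\mathfrak g/\mathfrak l)|=\prod_{i<j}q^{n_in_j(\sigma_j-\sigma_i)}.$$
For $l\in\mathbf L^\nu$, the map $u\mapsto l^{-1}ulu^{-1}$ is a bijection of $\mathbf N$ with Jacobian $j_\nu$, and $\delta_{\mathbf P}(l)=j_\nu^{-1}$. Consequently
$$\int_{G^\nu}f=j_\nu\int_{\mathbf L^\nu}\int_{\mathbf N}f(ulu^{-1})\,du\,dl=j_\nu^{1/2}\int_{\mathbf L^\nu}f^{\mathbf P}.$$

For $\eta=(\eta^{(1)},\dots,\eta^{(r)})\in\mathcal D_\nu$ we have $q^{\varrho(\eta)}=j_\nu^{1/2}\prod_iq^{\varrho(\eta^{(i)})}$. The function $f^{\mathbf P}$ has the same Satake transform as $f$. So for $r>1$ the induction hypothesis gives
$$\int_{G^\nu}f=\sum_{\eta\in\mathcal D_\nu}q^{\varrho(\eta)}\hat f_\eta.$$
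We may assume $f$ is supported on $v(\det)=-ns$. Subtracting these identities from (8) then leaves the assertion. ∎

Return to $s=a/b\ge1$. Let $\mathbf L_\beta$ be the Levi subgroup of $\mathbf P_\beta$. The modulus character of $\mathbf P_\beta$ equals $1$ on $\mathbf L_\beta\cap G^s$. So the formula for an induced character gives $J_\beta(f)=\int_{\mathbf L_\beta\cap G^s}f^{\mathbf P_\beta}$. By Lemma 5.1,
$$J_\beta(f)=\sum_{\eta\in\prod_i\mathcal D_s(b\beta_i)}t^{\operatorname{area}(\eta)}\hat f_\eta.\tag{9}$$

We now compute $\hat f_\mu$. The function $f_\mu$ is the convolution of two functions: the characteristic function of the integral matrices with $v(\det)=|\mu|-c$, and $1_{K\varpi^{-\mu}K}/\operatorname{vol}(K\varpi^{-\mu}K)$. By [Mac, V.2–V.4], their Satake transforms are
$$q^{(n-1)(|\mu|-c)/2}\,h_{|\mu|-c}(z^{-1})\qquad\text{and}\qquad t^{(n-1)|\mu|/2-\mathbf n(\mu)}\,\frac{(t)_{n-\ell(\mu)}}{(t)_n}\,Q_\mu(z;t).$$
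Here $h_j$ is the complete symmetric polynomial, which is zero for $j<0$, and $Q_\mu$ is the Hall–Littlewood polynomial dual to $P_\mu$.

Put $\Delta(z)=\prod_{i=1}^k(1-x_iz)$. The Cauchy identity [Mac, III (4.4)] is
$$\sum_\mu P_\mu(x;t)Q_\mu(z;t)=\prod_{j=1}^n\frac{\Delta(tz_j)}{\Delta(z_j)}.$$
For a trace $D$, and for $i\in\mathbb Z$, define
$$\operatorname{ch}D=\sum_{\ell(\mu)\le n}\frac{D(f_\mu)}{(t)_{n-\ell(\mu)}}u_\mu,\qquad \omega_i=\sum_{m\ge\max(i,0)}[z^m]\frac{\Delta(tz)}{\Delta(z)}.$$
Thus $\operatorname{ch}D_\pi=\operatorname{ch}\pi$ by (5), and $\omega_i$ is the coefficient of $z^i$ in $\big(\sum_{j\ge0}z^{-j}\big)\Delta(tz)/\Delta(z)$.

Parametrise $\mathcal D_s(bm)$ by $\eta_1+\dots+\eta_j=\lceil js\rceil+g_j$, with $g_j\ge0$ and $g_0=g_{bm}=0$. Then $\operatorname{area}(\eta)=m(b-1)/2+\sum g_j$. Substituting into (9) gives
$$\operatorname{ch}J_\beta=\frac{t^{((n-1)c+n-d)/2}}{(t)_n}\prod_i\Xi_{\beta_i},\qquad \Xi_m=\sum_{g_1,\dots,g_{bm-1}\ge0}t^{\sum g_j}\prod_{j=1}^{bm}\omega_{\epsilon_j+g_j-g_{j-1}}.\tag{10}$$
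These sums converge in $\mathcal R=\mathbb C[[x_1,\dots,x_k]]$, because $\omega_i$ has order at least $\max(i,0)$ and the indices in each product have a fixed sum.

**Lemma 5.2.** $\Xi_m=\mathsf q_m(Y_s)$.

*Proof.* Inside $\mathcal R[[z]]$, let $V^+$ be the free $\mathcal R$-module with basis $z^i/\Delta(z)$ for $0\le i\le k$. Let $V$ be the span of the basis vectors with $i<k$. Note that $1\in V^+$. Define operators
$$S\phi=\frac{\phi(z)-\phi(0)}z,\qquad L\phi=\frac{\Delta(tz)}{\Delta(z)}\,\phi(tz).$$
Then $SV^+\subseteq V$ and $L(z^i/\Delta)=t^iz^i/\Delta$. On $V$, the matrices of $S$ and $L$ are $C$ and $\Lambda$.

The operator $S$ on $V^+$ is nilpotent modulo $(x_1,\dots,x_k)$. So $\mathsf W_\epsilon=\sum_{j\ge0}S^{\epsilon+j}L$ is defined on $V^+$, and it restricts to $W_\epsilon$ on $V$. On coefficients it acts by
$$[z^{g'}]\mathsf W_\epsilon\phi=\sum_{g\ge0}\omega_{\epsilon+g'-g}\,t^g\,[z^g]\phi .$$
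Put $\mathsf Y=\mathsf W_{\epsilon_b}\cdots\mathsf W_{\epsilon_1}$. Since $\epsilon_j$ has period $b$, we get $\Xi_m=(\mathsf Y^m1)(0)$.

The operator $1-zS$ on $V^+$ is the rank-one map $\phi\mapsto\phi(0)\cdot1$. The determinant formula for a rank-one perturbation therefore gives
$$1+\sum_{m\ge1}\Xi_mZ^m=\frac{\det_{V^+}(1-Z\,\mathsf YzS)}{\det_{V^+}(1-Z\,\mathsf Y)}=\frac{\det_V(1-Z\,S\mathsf Yz)}{\det(1-ZY_s)}.$$
For the numerator we cyclically interchanged $S:V^+\to V$ and $\mathsf Yz:V\to V^+$. For the denominator we used $\mathsf YV^+\subseteq V$, which holds because $\epsilon_b\ge1$.

We have $Lz=tzL$, $Sz=1$ and $\epsilon_1\ge1$. Hence on $V$
$$S\mathsf Yz=t\,W_{\epsilon'_b}\cdots W_{\epsilon'_1},$$
where $\epsilon'$ is obtained from $\epsilon$ by lowering the first entry by one and raising the last entry by one. The partial sums of $\epsilon'$ are $\lfloor js\rfloor$.

Choose $r$ with $ra\equiv1\pmod b$. Then $\lceil(j+r)s\rceil-\lceil rs\rceil=\lfloor js\rfloor$, so $\epsilon'_j=\epsilon_{j+r}$. The product $W_{\epsilon'_b}\cdots W_{\epsilon'_1}$ is therefore a cyclic rearrangement of the product defining $Y_s$, and it has the same characteristic polynomial. So the generating series equals $\det(1-tZY_s)/\det(1-ZY_s)$, as required. ∎

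*Proof of Theorem A.* We have $\operatorname{vol}(I)=t^{\binom n2}(1-t)^n/(t)_n$ and $\mathsf q_\beta=\sum_\alpha([y^\alpha]\mathsf q_\beta)\,m_\alpha$. So (10) and Lemmas 4.3 and 5.2 show that
$$\operatorname{ch}D=\frac{t^{((n-1)(c-n)+n-d)/2}}{(1-t)^{n-d}}\sum_{\alpha\vdash d}\frac{D(\mathcal C_\alpha)}{(q-1)^{d-\ell(\alpha)}}\,m_\alpha(Y_s)$$
for each $D=J_\beta$. Both sides are linear in $D$. By Proposition 4.4 the identity holds for $D=D_\pi$, and Lemma 4.1 gives the stated formula.

For $k=1$ the formula reads $\operatorname{ch}\pi=A_{(d)}(\pi)\,x^c/(1-x)^n$. If $\pi$ is generic, then $\dim\pi^{K_{(c)}}=1$ by [JPSS], so $A_{(d)}(\pi)=1$. If $d=1$, then $\pi$ is cuspidal, since each member of its cuspidal support lives on a group $\mathrm{GL}_m$ with $b\mid m$. It is therefore generic. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *Let $\delta$ be an essentially square-integrable representation of $G$, and let $\ell(\mu)\le n$. Then $\delta^{K_\mu}\ne0$ if and only if $|\mu|\ge c(\delta)$.*

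*Proof.* If $\lambda\subseteq\mu$, then $K_\mu\subseteq K_\lambda$. So it suffices to prove vanishing for $|\mu|<c(\delta)$ and nonvanishing for $|\mu|=c(\delta)$.

*Suppose $\delta$ is pure.* If $|\mu|<c$, then $f_\mu=0$, and (5) gives vanishing. If $|\mu|=c$, then $f_\mu$ is a positive multiple of $1_{K\varpi^{-\mu}K}$, which is a sum of functions $T_w$. One such $w$ is $\varpi^{-\mu}$ times an $n$-cycle, and this element lies in $\mathcal C_{(d)}$. Since $\delta$ is generic, $\delta^{U,(d)}\ne0$ by Theorem A. Proposition 4.4 now gives $D_\delta(f_\mu)>0$.

*Otherwise $\delta$ is an unramified twist of the Steinberg representation $\mathrm{St}_n$*, and $c(\delta)=n-1$. Take $k\ge n$. We first claim that
$$e_m(Y_1)=\sum_{\ell(\mu)=m}u_\mu=\zeta_m-\zeta_{m-1}\qquad(m\geq1).\tag{11}$$
For $q>2$, this is Theorem A applied to $\chi\circ\det$ on $\mathrm{GL}_m(F)$, with $c(\chi)=1$. On both sides the coefficient of each monomial is a polynomial in $t$. So (11) also holds for $q=2$.

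The usual alternating-sum formula for the Steinberg representation and Lemma 2.1 give
$$\sum_{m\ge0}(-Z)^m\operatorname{ch}\mathrm{St}_m=\Big(\sum_{m\ge0}\zeta_mZ^m\Big)^{-1}=\frac{1-Z}{\det(1+ZY_1)}.$$
Hence
$$\operatorname{ch}\mathrm{St}_n=h_n(Y_1)+h_{n-1}(Y_1).\tag{12}$$

For $m\ge2$, let $\rho$ be a cuspidal representation of $\mathrm{GL}_m(F)$ of depth zero. Its vectors fixed by the first principal congruence subgroup form a cuspidal representation of $\mathrm{GL}_m(\mathbb F_q)$. For $\alpha\ne(m)$, the character defining $\rho^{U,\alpha}$ is trivial on the preimage of the unipotent radical of a proper parabolic of that finite group. So $\rho^{U,\alpha}=0$, and Theorem A gives $\operatorname{ch}\rho=\operatorname{tr}Y_1^m$.

By the pure case, $\operatorname{tr}Y_1^m$ is therefore a nonnegative combination of the $u_\mu$ with $|\mu|\ge m$, and every $\mu\vdash m$ occurs in it. For $m=1$ the same follows from (11). Now $h_m$ is a combination of all products of power sums of degree $m$, with positive coefficients. So $h_m(Y_1)$ has the same two properties. The lemma follows from (12). ∎

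*Proof of Theorem B.* For a decreasing nonnegative sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ and an integer $h\ge0$, put
$$\Theta_h(\sigma)=\sum_i\max(\sigma_i-h,0)=\max_{0\le j\le n}\sum_{i\le j}(\sigma_i-h).$$
For a partition $\mu$,
$$\sum_{i\le j}\mu_i\ge\sum_{i\le j}\sigma_i\ \text{ for all }j\iff\Theta_h(\mu)\ge\Theta_h(\sigma)\ \text{ for all integers }h\ge0.\tag{13}$$
The forward implication is immediate. For the converse take $h=\mu_j$. Put $c_i=c(\delta_i)$.

Suppose $\pi^{K_\mu}\ne0$. By Lemmas 2.1 and 6.1, $M_\mu$ has a filtration whose $i$-th quotient $M^{(i)}$ has at most $n_i$ generators and length at least $c_i$. Then
$$\Theta_h(\mu)=\operatorname{length}(\varpi^hM_\mu)\ge\sum_i\operatorname{length}(\varpi^hM^{(i)})\ge\sum_i\max(c_i-hn_i,0)=\Theta_h(s_1,\dots,s_n).$$
By (13) this proves (2).

Conversely, assume (2). Write each $c_i$ as a sum of $n_i$ integers, each equal to $\lfloor c_i/n_i\rfloor$ or $\lceil c_i/n_i\rceil$. Let $\nu$ be the partition formed by all $n$ of these integers. Then $\Theta_h(\nu)=\Theta_h(s_1,\dots,s_n)$ for every integer $h\ge0$. By (13), the partial sums of $\mu$ are at least those of $\nu$. Let $\lambda\subseteq\mu$ consist of the first $c(\pi)$ boxes of $\mu$, read row by row. Then $\lambda$ dominates $\nu$.

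Take $k\geq n$. By the Pieri rule [Mac, III (5.7)], multiplication by $u_{(j)}$ adds a horizontal strip of size $j$ in all possible ways, with positive coefficients. So the product of the $n_i$ factors $u_{(\nu_j)}$ belonging to $c_i$ involves only partitions of $c_i$ with at most $n_i$ parts. All of these occur in $\operatorname{ch}\delta_i$, by Lemma 6.1. Hence every partition occurring in $\prod_{j=1}^nu_{(\nu_j)}$ occurs in $\operatorname{ch}\pi$.

The partition $\lambda$ occurs in that product, because the Kostka number $K_{\lambda\nu}$ is positive when $\lambda$ dominates $\nu$. Thus $0\ne\pi^{K_\lambda}\subseteq\pi^{K_\mu}$. ∎

## 7. Proof of Theorem C

Order monomials by applying $\prec$ to their exponents. This is a well-ordering compatible with multiplication. Let $\alpha'$ denote the transpose of a partition $\alpha$.

**Lemma 7.1.** *If $\alpha_1\le k$, the least monomial of $e_\alpha(Y_s)=\prod_ie_{\alpha_i}(Y_s)$ is $x^{a\alpha'}$. In particular, for $k\ge d$ the series $m_\alpha(Y_s)$ with $\alpha\vdash d$ are linearly independent.*

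*Proof.* By its definition in (10), setting $x_k=0$ in $\Xi_m$ gives the corresponding series in $k-1$ variables. The $\mathsf q_m$ generate the algebra of symmetric functions. So by Lemma 5.2 the same holds for every $f(Y_s)$.

Thus setting $x_{j+1}=\dots=x_k=0$ in $e_j(Y_s)$ gives the determinant of the $j\times j$ version of $Y_s$, which is
$$t^{b\binom j2}\prod_{i=1}^j\frac{x_i^a}{(1-x_i)^b}.$$
The least monomial of $e_j(Y_s)$ is therefore $(x_1\cdots x_j)^a$. Least monomials multiply, which proves the first claim. The monomials $x^{a\alpha'}$ are distinct, and the $e_\alpha$ and the $m_\alpha$ span the same space, which proves the second. ∎

*Proof of Theorem C.* If $\sigma=\delta_1\times\dots\times\delta_r$ with each $\delta_i$ square-integrable, then $\mathrm{Sp}(\sigma,k)=\mathrm{Sp}(\delta_1,k)\times\dots\times\mathrm{Sp}(\delta_r,k)$ [Ta]. By Lemma 2.1 and (3), we may assume that $\sigma$ is square-integrable.

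*Suppose $\sigma$ is pure of slope $a/b$.* Write $m=bf$ and $c_0=af$. Then $\pi$ is pure of the same slope, with $d=fk$. By Theorem A there are constants $B_\alpha$ such that, in $k$ variables,
$$\operatorname{ch}\pi=\sum_{\alpha\vdash fk,\ \alpha_1\le k}B_\alpha\,e_\alpha(Y_s).$$

By [AKY, Theorem 2.1 and §2.3], $\lambda_\pi=(c_0^k)$. Hence $\dim\pi^{K_{(c_0^k)}}=1$, and $\pi^{K_\mu}=0$ whenever $\ell(\mu)\le k$ and $\mu_k<c_0$. This is the only use of characteristic zero. By (3), it follows that $x_k^{c_0}$ divides $\operatorname{ch}\pi$.

Every $\alpha\ne(k^f)$ in the sum has $\alpha'_k<f$. If some such $\alpha$ had $B_\alpha\ne0$, then by Lemma 7.1 the least monomial of $\operatorname{ch}\pi$ would not be divisible by $x_k^{c_0}$. So $\operatorname{ch}\pi$ is a multiple of $\det(Y_s)^f$, hence of $\prod_ix_i^{c_0}(1-x_i)^{-m}$. The coefficient of $u_{(c_0^k)}$ is $1$, which fixes the constant.

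*Suppose $\sigma$ is an unramified twist of $\mathrm{St}_m$*, so that $c_0=m-1$. Tadić's determinantal formula [LM] expresses $\pi$, in the Grothendieck ring, as an $m\times m$ determinant. Its $(i,j)$ entry is an unramified character of $\mathrm{GL}_{k-i+j}(F)$, read as $1$ if $k-i+j=0$ and as $0$ if $k-i+j<0$. Hence $\operatorname{ch}\pi=\det(\zeta_{k-i+j})$.

In $k$ variables, $\zeta_j=\zeta$ for $j\ge k$, and $\zeta_k-\zeta_{k-1}=u_{(1^k)}\zeta$ by (3). Subtract from each column its predecessor. The matrix becomes lower triangular with diagonal $\zeta,\,u_{(1^k)}\zeta,\dots,u_{(1^k)}\zeta$. Its determinant is $u_{((m-1)^k)}\zeta^m$.

The formula in terms of chains follows from (3). ∎

## 8. K-types: proof of Theorem D

The following proposition supplies the higher-rank analogue of spherical harmonics. It is closely related to the results of [BO], [CMO] and [GH], and we do not claim it as new.

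**Proposition 8.1.** *Let $\tau$ be an irreducible smooth representation of $K$.*

1. *There is a partition $\mu=\deg\tau$ such that, for $\ell(\nu)\le n$, we have $\tau^{K_\nu}\ne0$ if and only if $\mu\subseteq\nu$.*
2. *If $2\ell(\nu)\le n$, then $\dim\tau^{K_\nu}=g(\nu,\mu)\dim\tau^{K_\mu}$, where $g(\nu,\mu)$ is the number of submodules $N\subseteq M_\nu$ with $M_\nu/N\cong M_\mu$.*

*Proof.* Write $\Sigma_M=\Sigma_M^n$. The multiplicity of $\tau$ in $\mathbb C[\Sigma_{M_\nu}]$ is $\dim\tau^{K_\nu}$. Let $\mathcal H_M\subseteq\mathbb C[\Sigma_M]$ be the orthogonal complement of all functions pulled back from the sets $\Sigma_{M/N}$ with $N\ne0$.

The $K$-orbit of $(\phi,\phi')\in\Sigma_M\times\Sigma_{M'}$ is determined by the image $R$ of $\mathcal O^n$ in $M\oplus M'$, since $K$ is transitive on $\Sigma_R$. The submodules $R$ that arise are those that have at most $n$ generators and project onto both factors. By triangularity, $\operatorname{Hom}_K(\mathbb C[\Sigma_M],\mathbb C[\Sigma_{M'}])$ is spanned by the operators whose kernels are the indicator functions of the conditions $\operatorname{im}(\phi,\phi')\subseteq R$.

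By Goursat's lemma, $R$ is the fibre product attached to an isomorphism $M/N\cong M'/N'$. The corresponding operator sums over the fibres of $\Sigma_M\to\Sigma_{M/N}$ and then pulls back. It kills $\mathcal H_M$ unless $N=0$. Therefore:

$(*)$ Every $K$-map $\mathcal H_M\to\mathbb C[\Sigma_{M'}]$ is a linear combination of pull-backs along surjections $M'\to M$.

Choose $\mu$ minimal with $\tau^{K_\mu}\ne0$. Such a $\mu$ exists by smoothness. The $\tau$-isotypic part of $\mathbb C[\Sigma_{M_\mu}]$ then lies in $\mathcal H_{M_\mu}$. By $(*)$, if $\tau^{K_\nu}\neq0$ then $M_\mu$ is a quotient of $M_\nu$, that is, $\mu\subseteq\nu$. The converse is clear, so part 1 holds.

Taking $M'=M=M_\mu$ in $(*)$ gives
$$\sum_{\deg\tau=\mu}(\dim\tau^{K_\mu})^2\le|\operatorname{Aut}M_\mu|.$$
By induction on length, $\mathbb C[\Sigma_{M_\nu}]$ is the sum of the pull-backs of the spaces $\mathcal H_{M_\nu/N}$. By $(*)$, every constituent of $\mathcal H_{M_\lambda}$ has degree $\lambda$. Hence
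$$\dim\tau^{K_\nu}\le g(\nu,\mu)\dim\tau^{K_\mu}\qquad(\mu=\deg\tau).\tag{14}$$
Squaring and summing over $\tau$ gives
$$\dim\operatorname{End}_K\mathbb C[\Sigma_{M_\nu}]\le\sum_\mu g(\nu,\mu)^2\,|\operatorname{Aut}M_\mu|.$$
By Goursat's lemma, the right side counts all submodules of $M_\nu\oplus M_\nu$ that project onto both factors. If $2\ell(\nu)\le n$, each of these has at most $n$ generators, so the two sides are equal. This forces equality in (14) for every $\tau$. ∎

*Proof of Theorem D.* Let $2k\le n$. For $\ell(\nu)\le k$, Proposition 8.1 gives
$$\dim\pi^{K_\nu}=\sum_\mu g(\nu,\mu)N_\mu(\pi).$$
The coefficient of $u_\nu$ in $\zeta u_\mu$ is $g(\nu,\mu)$. Thus $\operatorname{ch}\pi=\zeta\sum_\mu N_\mu(\pi)u_\mu$, which is part 1.

By Proposition 8.1, the minimal degrees of the $K$-types of $\pi$ are the minimal $\mu$ with $\pi^{K_\mu}\ne0$. For standard $\pi$, Theorem B says that these are the minimal solutions of (2). Every solution has size at least $c(\pi)$, and its first $c(\pi)$ boxes, read row by row, again form a solution. This proves part 2.

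In part 3 we have $n=mk\ge2k$. Part 1 and Theorem C give $\sum_\mu N_\mu(\pi)u_\mu=u_{(c_0^k)}\zeta^{m-1}$, and (3) completes the proof. ∎

## References

[ABPS] A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, *Depth and the local Langlands correspondence*, arXiv:1311.1606.

[AKY] H. Atobe, S. Kondo, S. Yasuda, *Local newforms for the general linear groups over a non-archimedean local field*, Forum Math. Pi 10 (2022), e24.

[BO] U. Bader, U. Onn, *On some geometric representations of* $\mathrm{GL}_n(\mathfrak o)$, arXiv:math/0404408.

[Cl] L. Clozel, *Orbital integrals on p-adic groups: a proof of the Howe conjecture*, Ann. of Math. 129 (1989).

[CMO] T. Crisp, E. Meir, U. Onn, *Functor morphing and representations of automorphism groups of modules*, arXiv:2308.03248.

[GH] S. Gurevich, R. Howe, *Harmonic analysis on GL(n) over finite fields*, arXiv:2105.12369.

[GJ] R. Godement, H. Jacquet, *Zeta functions of simple algebras*, Lecture Notes in Math. 260, Springer, 1972.

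[HN] X. He, S. Nie, *Minimal length elements of extended affine Weyl groups*, Compos. Math. 150 (2014); arXiv:1112.0824.

[Hu] P. Humphries, *The newform K-type and p-adic spherical harmonics*, arXiv:2009.08571.

[JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Conducteur des représentations du groupe linéaire*, Math. Ann. 256 (1981). Corrected proofs: H. Jacquet, Pacific J. Math. 260 (2012); N. Matringe, Doc. Math. 18 (2013).

[Kr] A. Kret, *Combinatorics for the basic stratum*, arXiv preprint.

[KT] O. Kivinen, C.-C. Tsai, *Shalika germs for tamely ramified elements in* $\mathrm{GL}_n$, arXiv:2209.02509.

[LM] E. Lapid, A. Mínguez, *On a determinantal formula of Tadić*, Amer. J. Math. 136 (2014).

[Mac] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[MP] A. Moy, G. Prasad, *Unrefined minimal K-types for p-adic groups*, Invent. Math. 116 (1994); *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996).

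[MY] M. Miyauchi, T. Yamauchi, *A remark on conductor, depth and principal congruence subgroups*, arXiv:2107.08130.

[Ra] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991).

[Re] M. Reeder, *Old forms on* $\mathrm{GL}_n$, Amer. J. Math. 113 (1991).

[Su] K. Suzuki, *Gelfand–Kirillov dimension of representations of* $\mathrm{GL}_n$ *over a non-archimedean local field*, arXiv:2208.05139.

[Ta] M. Tadić, *Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)*, Ann. Sci. École Norm. Sup. 19 (1986).

[Ze] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
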